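\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex*}{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\hR}{\hat{R}}
\newcommand{\st}{\mathrm{st}}

\title{On a Short Exact Sequence for Chow Rings of\\ Non-Commutative Hilbert Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Chow rings of non-commutative Hilbert schemes are linked by a short exact sequence. Two theorems of Franzen follow from it by induction, both over the integers: the basis of monomials in Chern classes, and the presentation in terms of the Cohomological Hall algebra.
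\end{abstract}

\section*{Introduction}

If the polynomial ring in the definition of the Hilbert scheme of points is replaced with a free associative algebra, one obtains a smooth variety whose intersection theory can be described completely. More generally, one studies the non-commutative Hilbert scheme $H_{d,n}$ of $d$-dimensional modules over the free algebra on $m$ letters, together with $n$ generating vectors. Reineke \cite{Reineke} decomposed this variety into affine cells indexed by forests, and thereby determined its Chow group.

The ring structure is the subject of the two main theorems of Franzen's paper \cite{Franzen}. The first says that an explicit set of monomials in the Chern classes of the universal bundle is a basis of $A^*(H_{d,n})$. Its proof compares these monomials with the closures of Reineke's cells by means of degeneracy loci, and then translates forests into exponents. The second expresses the relations among the Chern classes through the product of the Cohomological Hall algebra (CoHa) of Kontsevich and Soibelman \cite{KS}. It is proved separately, with the Harder--Narasimhan stratification. Both results were later extended to arbitrary quivers. For the relations this was done in \cite{Franzen2}, again by Harder--Narasimhan methods. For the basis it was done by Franzen and Mozgovoy \cite{FM}, who also work with cells, degeneracy loci and a bijection between trees and multi-partitions. Jindal and Lim \cite{JL} have recently found an analog of the second theorem for Quot schemes of curves.

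We derive both theorems from one observation. If the last of the $n$ generators is zero, we can drop it. If it is not, we can divide by the line it spans and use its $m$ images as new generators. This leads to an exact sequence
$$
0 \to A^*(H_{d,n-1}) \xrightarrow{\ c_d\ } A^*(H_{d,n}) \to A^*(H_{d-1,n+m-1}) \to 0 .
$$
Franzen's monomials and his relations obey the same recursion, which gives Theorems \ref{thm_basis} and \ref{thm_kernel}. The one delicate point is exactness on the left, since the localization sequence of Chow groups is only right exact. We obtain it by applying the case distinction to the \emph{unstable} locus and invoking the snake lemma. The only geometric input for the basis theorem is the formal behavior of equivariant Chow groups. No cells, forests, degeneracy loci or Harder--Narasimhan strata occur. In particular, the comparison with cell closures, which is the intermediate step in \cite{Franzen}, is neither used nor reproved.

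Several ingredients have a history. Splitting a representation into zero and its complement is the stratification method of Vezzosi \cite{Vezzosi}, which Molina Rojas and Vistoli \cite{MV} use to compute the Chow ring of $B\mathrm{GL}_d$ by induction on $d$. That a top Chern class which is not a zero divisor forces a localization sequence to be short exact is an idea of Atiyah and Bott \cite{AB}. On forests, our recursion is the classical removal of a root, and the sequence resembles the deletion--contraction sequences for zonotopal algebras (see e.g.\ \cite{CDHP}). The argument for the easy inclusion in Theorem \ref{thm_kernel} is Franzen's; we give it in full. To our knowledge, the exact sequence and the two proofs based on it are new.

Section \ref{sec_facts} fixes notation and lists the standard facts that we use. Section \ref{sec_basis} contains the exact sequence and the basis theorem. The relations are determined in Section \ref{sec_coha}.

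\section{Notation and standard facts}\label{sec_facts}

Throughout, $\kk$ is an algebraically closed field of any characteristic and $m \geq 0$ is a fixed integer. Chow groups have integer coefficients.

\subsection{Stable and unstable points}

For $d,n \geq 0$, the group $G_d = \mathrm{GL}_d$ acts by base change on the vector space
$$
\hR_{d,n} = (\kk^d)^n \oplus \mathrm{End}(\kk^d)^m .
$$
We call a point $(v_1,\ldots,v_n;\phi_1,\ldots,\phi_m)$ \textbf{unstable} if some proper subspace of $\kk^d$ contains all $v_j$ and is invariant under all $\phi_i$, and \textbf{stable} otherwise. The unstable points form a closed invariant subset $X_{d,n}$. Its complement $\hR_{d,n}^{\st}$ is a principal $G_d$-bundle over a smooth variety $H_{d,n}$, the \textbf{non-commutative Hilbert scheme} (cf.\ \cite{Reineke}). The \textbf{universal bundle} $\UU$ on $H_{d,n}$ is the bundle associated with the standard representation $\kk^d$.

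Our inductions run on $d$ and, for fixed $d$, on $n$. They pass from $(d,n-1)$ and $(d-1,n+m-1)$ to $(d,n)$ when $d,n \geq 1$, so there are two \textbf{initial cases}:
\begin{itemize}
\item If $d=0$, then $X_{d,n}$ is empty and $H_{d,n}$ is a point.
\item If $n=0<d$, then $X_{d,n} = \hR_{d,n}$ and $H_{d,n}$ is empty.
\end{itemize}

\subsection{Equivariant Chow groups}

For a $G$-scheme $Y$, the group $A_*^G(Y)$ is defined in each degree as a Chow group of $(Y \times U)/G$. Here $U$ is an open subset of a representation such that $G$ acts freely on $U$ and the complement of $U$ has large codimension. It does not depend on the scheme structure of $Y$. We will not need to keep track of degrees. The following facts can be found in \cite[Sect.\ 2, 3.2]{EG} and \cite[Ch.\ 2]{Totaro}.
\begin{enumerate}
\item[(a)] For $Z \subseteq Y$ closed and invariant, $A_*^G(Z) \to A_*^G(Y) \to A_*^G(Y - Z) \to 0$ is exact. Flat pull-back commutes with Chern classes and, in cartesian squares, with proper push-forward.
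\item[(b)] Pull-back along a vector bundle, or a torsor under a vector bundle, is an isomorphism on (equivariant) Chow groups. Under this isomorphism, push-forward along the zero section of a vector bundle is multiplication by its top Chern class.
\item[(c)] $A^*_{G_d}(\mathrm{pt})$ is the polynomial ring $\Lambda_d := \Z[e_1,\ldots,e_d]$ in the Chern classes $e_i = c_i(\kk^d)$.
\item[(d)] If $Y \to Y/G$ is a principal bundle, then $A_*^G(Y) = A_*(Y/G)$.
\end{enumerate}
By (b) and (c), we may identify $A_*^{G_d}(\hR_{d,n})$ with $\Lambda_d$. Then (a) and (d) give the exact sequence
\begin{equation}\label{eq_loc}
A_*^{G_d}(X_{d,n}) \xrightarrow{\ \alpha_{d,n}\ } \Lambda_d \xrightarrow{\ j^*\ } A^*(H_{d,n}) \to 0 ,
\end{equation}
in which $j^*$ is the ring homomorphism with $j^*e_i = c_i(\UU)$.

For $d \geq 1$, write $\kk^d = \kk^{d-1} \oplus \kk u$, where $u$ is the last unit vector, and embed $G_{d-1}$ into $G_d$ accordingly. Restriction from $G_d$ to $G_{d-1}$ is the ring homomorphism
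$$
r: \Lambda_d \to \Lambda_{d-1}, \qquad r(e_i) = e_i \quad (i<d), \qquad r(e_d) = 0 .
$$
It is onto, with kernel $e_d\Lambda_d$. We recall the usual way of normalizing a non-zero vector (cf.\ \cite{MV}).

\begin{lem}\label{lem_slice}
Let $v: Y \to \kk^d - \{0\}$ be a $G_d$-equivariant morphism and $Y_u = v^{-1}(u)$. Then restriction is an isomorphism $A_*^{G_d}(Y) \to A_*^{G_{d-1}}(Y_u)$. It commutes with Chern classes and with push-forward from closed invariant subsets of $Y$.
\end{lem}

\begin{proof}
We have $\kk^d - \{0\} = G_d/P$, where $P \cong \kk^{d-1} \rtimes G_{d-1}$ is the stabilizer of $u$. Hence $(Y \times U)/G_d = (Y_u \times U)/P$, and the map in question is the pull-back along
$$
(Y_u \times U)/G_{d-1} \to (Y_u \times U)/P .
$$
This is the bundle associated with $P/G_{d-1}$, the affine space of linear forms $\xi$ on $\kk^d$ with $\xi(u)=1$. It is thus a torsor under a vector bundle, and (a) and (b) apply.
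\end{proof}

\section{The monomial basis of the Chow group}\label{sec_basis}

\subsection{Removing a generator}

Let $d,n \geq 1$. The subspace $\{v_n = 0\}$ of $\hR_{d,n}$ is $\hR_{d,n-1}$, and it meets $X_{d,n}$ in $X_{d,n-1}$. To describe the locus $\{v_n = u\}$, let $\bar{w} \in \kk^{d-1}$ be the vector $w \in \kk^d$ without its last entry, and let $\bar\phi$ be the matrix $\phi$ without its last row and column. Define $\rho: \{v_n = u\} \to \hR_{d-1,n+m-1}$ by
$$
\rho(v_1,\ldots,v_{n-1},u;\ \phi_1,\ldots,\phi_m) = (\bar v_1,\ldots,\bar v_{n-1},\overline{\phi_1u},\ldots,\overline{\phi_mu};\ \bar\phi_1,\ldots,\bar\phi_m).
$$
This map just forgets the last row of every vector and every matrix, so it is a $G_{d-1}$-equivariant vector bundle.

\begin{lem}\label{lem_stable}
We have $X_{d,n} \cap \{v_n = u\} = \rho^{-1}(X_{d-1,n+m-1})$.
\end{lem}

\begin{proof}
The proper subspaces of $\kk^d$ through $u$ are the spaces $L \oplus \kk u$ with $L \subsetneq \kk^{d-1}$. Such a space contains $v_j$ if and only if $\bar v_j \in L$. It is invariant under $\phi_i$ if and only if $\overline{\phi_iu} \in L$ and $\bar\phi_iL \subseteq L$.
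\end{proof}

\begin{prop}\label{prop_seq}
The map $\alpha_{d,n}$ is injective for all $d,n \geq 0$. For $d,n \geq 1$, multiplication by $e_d$ and the map $r$ induce an exact sequence
\begin{equation}\label{eq_seq}
0 \to A^*(H_{d,n-1}) \xrightarrow{\ e_d\ } A^*(H_{d,n}) \xrightarrow{\ r\ } A^*(H_{d-1,n+m-1}) \to 0 .
\end{equation}
\end{prop}

\begin{proof}
In the initial cases, $\alpha_{d,n}$ either has source $0$ or is the identity. Let $d,n \geq 1$. By Lemma \ref{lem_slice}, Lemma \ref{lem_stable} and (b), we have isomorphisms
$$
A_*^{G_d}\big(X_{d,n} \cap \{v_n \neq 0\}\big) \cong A_*^{G_{d-1}}\big(X_{d,n} \cap \{v_n = u\}\big) \cong A_*^{G_{d-1}}(X_{d-1,n+m-1}),
$$
and likewise with $\hR$ in place of $X$. They commute with push-forward from $X$ to $\hR$. The localization sequences for $X_{d,n-1} \subseteq X_{d,n}$ and for $\hR_{d,n-1} \subseteq \hR_{d,n}$ therefore form a commutative diagram with exact rows
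$$
\begin{CD}
@. A_*^{G_d}(X_{d,n-1}) @>>> A_*^{G_d}(X_{d,n}) @>>> A_*^{G_{d-1}}(X_{d-1,n+m-1}) @>>> 0\\
@. @VV{\alpha_{d,n-1}}V @VV{\alpha_{d,n}}V @VV{\alpha_{d-1,n+m-1}}V @.\\
0 @>>> \Lambda_d @>{e_d}>> \Lambda_d @>{r}>> \Lambda_{d-1} @>>> 0 .
\end{CD}
$$
The first map of the lower row is multiplication by $e_d$ because $\hR_{d,n-1}$ is the zero section of the bundle $\hR_{d,n} = \hR_{d,n-1} \times \kk^d$. It is injective because $\Lambda_d$ is a domain. The second map is $r$ because it preserves the fundamental class and commutes with Chern classes.

By induction, the two outer vertical maps are injective. The snake lemma now shows that $\alpha_{d,n}$ is injective and that the three cokernels form a short exact sequence. By \eqref{eq_loc}, this sequence is \eqref{eq_seq}.
\end{proof}

\subsection{Monomials in Chern classes}

We can now prove the first main theorem of \cite{Franzen} (see Subsect.\ 2.2 there).

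\begin{thm}\label{thm_basis}
The monomials
$$
c_1(\UU)^{b_{d-1}} \cdots c_d(\UU)^{b_0}
$$
whose exponents $b_i \geq 0$ satisfy $b_0 + \cdots + b_i < (m-1)i + n$ for all $0 \leq i \leq d-1$ form a $\Z$-basis of $A^*(H_{d,n})$.
\end{thm}

\begin{proof}
Let $\BB_{d,n} \subseteq \Lambda_d$ be the set of monomials $e_1^{b_{d-1}} \cdots e_d^{b_0}$ with such exponents. In the initial cases it is $\{1\}$ and $\emptyset$, respectively, as required. Let $d,n \geq 1$. If $b_0 > 0$, then lowering both $b_0$ and $n$ by one does not affect the inequalities. If $b_0 = 0$, then the inequality for $i=0$ holds, and the others read
$$
b_1 + \cdots + b_i < (m-1)(i-1) + (n+m-1) \qquad (1 \leq i \leq d-1).
$$
Hence
$$
\BB_{d,n} = e_d \cdot \BB_{d,n-1} \ \sqcup\ \BB_{d-1,n+m-1}.
$$
By induction, $\BB_{d,n}$ thus consists of the image of a basis of the left-hand term of \eqref{eq_seq} and a lift of a basis of the right-hand term. So it is a basis of the middle term.
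\end{proof}

\begin{ex*}
Take $m=2$, $d=3$ and $n=1$. As $H_{3,0}$ is empty, $r$ induces a ring isomorphism $A^*(H_{3,1}) \cong A^*(H_{2,2})$. The recursion gives
$$
\BB_{3,1} = \BB_{2,2} = e_2 \cdot \BB_{2,1} \sqcup \BB_{1,3} = \{e_2,\ e_1e_2\} \sqcup \{1,\ e_1,\ e_1^2\}.
$$
\end{ex*}

\begin{rem*}
For $\kk = \mathbb{C}$, the proof of Proposition \ref{prop_seq} also works in equivariant Borel--Moore homology. One adds to the induction hypothesis that the homology of $X_{d,n}$ vanishes in odd degrees. The long exact localization sequence carries this property from the outer terms to the middle one, and it provides the upper row of the diagram. Since $\alpha_{d,n}$ is injective, its cokernel is $H^*(H_{d,n};\Z)$. So the same monomials form a basis of the cohomology, and the cycle map is an isomorphism.
\end{rem*}

\section{The relations and the Cohomological Hall algebra}\label{sec_coha}

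\subsection{The shuffle product}

We view $\Lambda_d$ as the ring of symmetric polynomials in $x_1,\ldots,x_d$. Then $e_i$ is the $i$-th elementary symmetric polynomial, $e_0 = 1$, and $r$ is the substitution $x_d = 0$. For $p+q = d$, $f \in \Lambda_p$ and $g \in \Lambda_q$, put
\begin{equation}\label{eq_shuffle}
f * g = \sum_{I,J} f(x_I)\,g(x_J) \prod_{i \in I,\ j \in J} (x_j - x_i)^{m-1} \ \in \Lambda_d .
\end{equation}
The sum runs over all decompositions $\{1,\ldots,d\} = I \sqcup J$ with $|I| = p$ and $|J| = q$. By \cite[Thm.\ 2]{KS}, the \textbf{CoHa} of the $m$-loop quiver is $\HH = \bigoplus_d \HH_d$ with $\HH_d = \Lambda_d \otimes \Q$ and product $*$. Juxtaposition will always mean the ordinary product of polynomials.

We also need the push-forward formula for a Grassmann bundle (cf.\ \cite[Ch.\ 4]{FP}). Let $\pi: \mathrm{Gr}_p(\UU) \to H_{d,n}$ be the bundle of $p$-planes, with tautological subbundle $\mathcal{S}$ and quotient bundle $\mathcal{Q}$. For $h \in \Lambda_p \otimes \Lambda_q$, write $h(\mathcal{S},\mathcal{Q})$ for its value at the Chern roots of $\mathcal{S}$ and $\mathcal{Q}$. Then
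\begin{equation}\label{eq_gysin}
\pi_*\, h(\mathcal{S},\mathcal{Q}) = j^* \Big( \sum_{I,J} h(x_I,x_J) \prod_{i \in I,\ j \in J} (x_j - x_i)^{-1} \Big).
\end{equation}
The sum in parentheses lies in $\Lambda_d$; in particular, so does \eqref{eq_shuffle} when $m=0$.

\subsection{The kernel of the quotient map}

Define the subgroup
$$
T_{d,n} := \sum_{p+q=d,\ q>0} \Lambda_p * (e_q^n \Lambda_q) \ \subseteq \Lambda_d .
$$
The first lemma is the argument of \cite[Subsect.\ 3.2]{Franzen}, with a Grassmann bundle in place of a flag bundle.

\begin{lem}\label{lem_vanish}
We have $j^*(T_{d,n}) = 0$ in $A^*(H_{d,n})$.
\end{lem}

\begin{proof}
Let $p+q = d$ with $q>0$. On $\mathrm{Gr}_p(\UU)$, the vectors $v_j$ and the endomorphisms $\phi_i$ induce a section of $\mathcal{Q}^{\oplus n} \oplus \mathrm{Hom}(\mathcal{S},\mathcal{Q})^{\oplus m}$. A zero of this section would be a proper invariant subspace containing all $v_j$, and stability rules this out. So the top Chern class of this bundle vanishes. That class is $t(\mathcal{S},\mathcal{Q})$, where
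$$
t(x_I,x_J) = e_q(x_J)^n \prod_{i \in I,\ j \in J} (x_j - x_i)^m .
$$
For $f \in \Lambda_p$ and $g \in \Lambda_q$, formula \eqref{eq_gysin} with $h = (f \otimes g)\,t$ gives $0 = j^*\big(f * (e_q^n g)\big)$.
\end{proof}

\begin{lem}\label{lem_rec}
For $d,n \geq 1$, we have $e_d\,T_{d,n-1} \subseteq T_{d,n}$ and $T_{d-1,n+m-1} \subseteq r(T_{d,n})$.
\end{lem}

\begin{proof}
Let $p+q=d$ with $q>0$, and let $f \in \Lambda_p$ and $g \in \Lambda_q$. Since $e_d = e_p(x_I)\,e_q(x_J)$ for all $I,J$, we have
$$
e_d \cdot \big(f * (e_q^{n-1}g)\big) = (e_pf) * (e_q^n g),
$$
which is the first claim. Now let $p \geq 1$ and put $x_d = 0$ in $f * (e_q^n g)$. The terms with $d \in J$ vanish, as $n \geq 1$. In those with $d \in I$, the product $\prod_{j \in J}(x_j - x_d)^{m-1}$ becomes $e_q(x_J)^{m-1}$. Therefore
$$
r\big(f * (e_q^n g)\big) = r(f) * (e_q^{n+m-1} g).
$$
The second claim follows because $r: \Lambda_p \to \Lambda_{p-1}$ is onto.
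\end{proof}

The following is the second main theorem of \cite{Franzen}, where it is stated with rational coefficients as Theorem 3.6.

\begin{thm}\label{thm_kernel}
The kernel of $j^*: \Lambda_d \to A^*(H_{d,n})$ is $T_{d,n}$. In particular, the surjection $j^*: \HH \to \bigoplus_d A^*(H_{d,n})_\Q$ has kernel $\sum_{p \geq 0,\ q>0} \HH_p * (e_q^n \HH_q)$.
\end{thm}

\begin{proof}
Denote the kernel by $K_{d,n}$. It contains $T_{d,n}$ by Lemma \ref{lem_vanish}. For $d=0$ both groups are zero, and for $n=0<d$ both are $\Lambda_d$ (take $p=0$).

Let $d,n \geq 1$ and $h \in K_{d,n}$. By Proposition \ref{prop_seq}, induction and Lemma \ref{lem_rec},
$$
r(h) \in K_{d-1,n+m-1} = T_{d-1,n+m-1} \subseteq r(T_{d,n}).
$$
After subtracting an element of $T_{d,n}$, we may thus assume that $r(h)=0$, say $h = e_dh'$. The first map in \eqref{eq_seq} is injective, so $h' \in K_{d,n-1}$, which equals $T_{d,n-1}$ by induction. Lemma \ref{lem_rec} gives $h \in T_{d,n}$.
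\end{proof}

As $*$ is associative, this kernel is a left ideal of $\HH$. So $\bigoplus_d A^*(H_{d,n})_\Q$ has exactly one $\HH$-module structure for which $j^*$ is linear. This is the CoHa-module of \cite{Franzen}.

\begin{ex*}[continued]
For $m=2$, we compute $A^*(H_{3,1}) \cong A^*(H_{2,2}) = \Lambda_2/T_{2,2}$. The summand with $p=0$ is the ideal $(e_2^2)$. Since $1$ and $x_2$ generate $\Z[x_1,x_2]$ over $\Lambda_2$, the summand with $p=1$ is the ideal generated by
$$
1 * x^2 = (e_1^2 - 4e_2)\,e_1 \qquad\text{and}\qquad 1 * x^3 = (e_1^2 - 4e_2)(e_1^2 - e_2).
$$
Hence $A^*(H_{3,1}) \cong \Z[e_1,e_2]/(e_2^2,\ e_1^3 - 4e_1e_2,\ e_1^2e_2)$. Over $\Q$, this agrees with the presentation found in \cite{Franzen}.
\end{ex*}

\end{document}
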